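\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,a4wide,hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem*{Qu}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Leaf-wise intersections of symmetries and the Hofer--Zehnder conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study star-shaped hypersurfaces in $\C^n$ with a free unitary symmetry of prime order, for instance centrally symmetric ones. If such a hypersurface has finitely many closed characteristics, we prove that the Rabinowitz action functional which detects the leaf-wise intersections of the symmetry is perfect. Hence one homologically superfluous leaf-wise intersection forces infinitely many closed characteristics. So do $n+1$ homologically persistent symmetric closed characteristics. No convexity, index or non-degeneracy condition is imposed on the hypersurface.
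\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma\subset\C^n$, $n\geq2$, be a smooth closed hypersurface which is strictly star-shaped with respect to the origin, and let $\phi^t$ be its Reeb flow. We assume that $\Sigma$ is invariant under a group $\Gamma\subset\mathrm U(n)$ of prime order $p$ acting freely on $\C^n\setminus\{0\}$. The main example is $\Gamma=\{\pm1\}$. All homology groups have coefficients in $\F=\Z/p$.

A point $z\in\Sigma$ is a leaf-wise intersection point of $g\in\Gamma$ in the sense of Moser \cite{Mo} if $gz=\phi^t(z)$ for some $t$. For $g\neq1$ this happens exactly on the $\Gamma$-invariant closed characteristics, which we call \emph{symmetric}. Albers and Frauenfelder \cite{AF} showed that leaf-wise intersections are critical points of a Rabinowitz action functional, so that homology forces some of them to exist. The Hofer--Zehnder conjecture predicts that a system with more periodic orbits than homology requires has infinitely many. This suggests the following.

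\begin{Qu}
If a symmetry of $\Sigma$ has more leaf-wise intersections than homology requires, must $\Sigma$ carry infinitely many closed characteristics?
\end{Qu}

Let $x$ be a simple closed Reeb orbit on the lens space $\Sigma/\Gamma$, of period $a_x$. Its \emph{class} is the element $g_x\in\Gamma$ with $\phi^{a_x}(z)=g_xz$ for $z$ above $x$. Thus $x$ is symmetric if and only if $g_x\ne1$. The iterate $x^j$, $j\ge1$, has period $ja_x$ and class $g_x^j$. If it is isolated, it has a relative Morse index $i(x^j)$ and a local homology $C_*(x^j)$, see Section \ref{sec:local}. If $x^j$ is non-degenerate, then $C_*(x^j)$ equals $\F$ in degrees $i(x^j)$ and $i(x^j)+1$ and vanishes otherwise, except that for odd $p$ it is zero on bad orbits.

\begin{Def}
The iterate $x^j$ is \emph{visible} if $C_*(x^j)\neq0$. A symmetric orbit $x$ is \emph{persistent} if there is an integer $d$ prime to $p$ such that $x^j$ is visible for all multiples $j$ of $d$ that are prime to $p$.
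\end{Def}

Our main result answers the question affirmatively.\\[-1ex]

\noindent\textbf{Theorem A.} \textit{Assume that $\Sigma$ has finitely many closed characteristics, and let $1\neq g\in\Gamma$. Then the visible iterates of class $g$ have pairwise distinct periods and form an infinite sequence $y_0,y_1,\dots$, ordered by period. The local homology of $y_l$ equals $\F$ in degrees $2l$ and $2l+1$ and vanishes in all other degrees.}\\[-1ex]

This is the pattern found on an irrational ellipsoid. It limits the number of symmetric orbits.\\[-1ex]

\noindent\textbf{Theorem B.} \textit{If $\Sigma$ has finitely many closed characteristics, then at most $n$ of them are symmetric and persistent.}\\[-1ex]

For central symmetry the extremal case also controls the remaining orbits.\\[-1ex]

\noindent\textbf{Theorem C.} \textit{Let $p=2$. If $\Sigma$ has finitely many closed characteristics and $n$ of them are symmetric and persistent, then no iterate of a non-symmetric one is visible.}\\[-1ex]

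Call a closed characteristic \emph{strongly non-degenerate} if no eigenvalue of its linearized return map is a root of unity. For $p=2$ a strongly non-degenerate symmetric orbit is persistent. The three theorems therefore give the following.

\begin{Cor}
A centrally symmetric star-shaped hypersurface in $\C^n$ has infinitely many closed characteristics as soon as it has one of the following:
\begin{enumerate}
\item an isolated iterate of class $-1$ whose local homology has dimension greater than two, or a non-degenerate one whose relative Morse index is odd or negative;
\item $n+1$ strongly non-degenerate symmetric closed characteristics;
\item $n$ strongly non-degenerate symmetric closed characteristics and one non-degenerate non-symmetric closed characteristic.
\end{enumerate}
Nothing is assumed about the other closed characteristics.
\end{Cor}

\begin{Rmk}
The number $n$ in Theorem B is attained by irrational ellipsoids.
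\end{Rmk}

\begin{Rmk}
These results fall short of the full $n$-or-$\infty$ conjecture. We do not prove that $n$ closed characteristics exist, we say nothing about orbits without visible iterates, and the symmetry is essential for our argument.
\end{Rmk}

\subsection{History of the problem and related results}

Leaf-wise intersections on centrally symmetric hypersurfaces were studied by Ekeland and Hofer \cite{EH}. The Rabinowitz action functional with boundary conditions twisted by a symmetry was studied by B\"ahni \cite{Ba}.

The $n$-or-$\infty$ conjecture says that a star-shaped hypersurface in $\C^n$ has either exactly $n$ or infinitely many closed characteristics. For $n=2$ it was proved by Cristofaro-Gardiner, Hryniewicz, Hutchings and Liu \cite{CHHL}. In higher dimensions the closest results are due to \c Cineli, Ginzburg and G\"urel. In \cite{CGG1} they prove the lower bound $n$ for dynamically convex hypersurfaces. They also prove the full dichotomy there for hypersurfaces that are centrally symmetric, dynamically convex and non-degenerate. In \cite{CGG3} they remove the symmetry for $n=3$. In \cite{CGG2} they show that a non-degenerate flow with an orbit of negative mean index has infinitely many simple closed orbits. Fan and Zhao \cite{FZ} obtain the lower bound $n$ for non-degenerate flows whose mean indices are at least one. Each of these higher-dimensional results places an index or non-degeneracy condition on all closed orbits. Theorems A--C place none.

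Our model is Shelukhin's proof of the Hofer--Zehnder conjecture for Hamiltonian diffeomorphisms of $\C\mathrm P^n$ \cite{Sh}. It plays a Smith inequality against a uniform bound on the boundary depth, and we do the same. We adapt the product argument of Kislev and Shelukhin \cite{KS} for the bound. We carry it out with the generating functions of Givental \cite{Gi} and Th\'eret \cite{Th} and the join product of Allais \cite{Al}. The idea of combining a Smith inequality on long action intervals with index recurrence is taken from \cite{CGG1}.

What replaces dynamical convexity is the following observation. After dividing the loop space by $\Gamma$, the fixed set of the loop rotation of order $p$ has one component for each $g\in\Gamma$. (A similar splitting appears in \cite[Section 6]{Al}.) Superfluous homology in a class $g\neq1$ therefore makes the superfluous homology in the trivial class grow strictly under iteration. With finitely many orbits it cannot grow indefinitely.

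\section{The twisted Rabinowitz action functional}

\emph{From now on $\Sigma$ has finitely many closed characteristics.} Let $\wp$ be the smallest of the periods $a_x$. A real number is \emph{regular} if it is not an integer multiple of any $a_x$. The non-regular numbers form a discrete set. If $pt$ is regular, then so is $t$.

We write $\om(a,b)=\langle ia,b\rangle$. Let $H$ be the positively $2$-homogeneous function with $H^{-1}(1)=\Sigma$. Its gradient has a global Lipschitz constant $\kappa$, and the flow of $\dot z=i\nabla H(z)$ extends $\phi^t$ to $\C^n$. For $g\in\Gamma$ consider paths $u:\R\to\C^n$ with $u(s+1)=gu(s)$, the self-adjoint operator $D=-i\partial_s$ on them, and
\[
\A_t(u)=\tfrac12\langle Du,u\rangle_{L^2}-t\int_0^1H(u)\,ds .
\]
The Rabinowitz action functional is $(u,t)\mapsto\A_t(u)+t$. Non-zero critical points of $\A_t$ correspond to non-zero solutions of $\phi^t(z)=gz$.

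We use the saddle point reduction of Amann and Zehnder \cite{AZ}. Let $E_g$ be the sum of the eigenspaces of $D$ with eigenvalues in $[-N,N]$, and let $d_g$ be the real dimension of its negative part. For $4\kappa|t|<N$ the functional $\A_t$ is uniformly concave in the remaining negative modes and uniformly convex in the remaining positive ones. Let $u_t(v)$ be its unique saddle point over $v\in E_g$ and put $F_t(v)=\A_t(u_t(v))$.

The function $F_t$ is $2$-homogeneous and invariant under $\Gamma$ and under time shifts. Its critical points correspond to those of $\A_t$. It is of class $C^1$ in $(t,v)$ and smooth near non-zero critical points, and $\partial_tF_t(v)=-\int H(u_t(v))\,ds<0$ for $v\neq0$. We set
\[
L_g=(E_g\setminus\{0\})/(\R_+\times\Gamma),\qquad Z_g(t)=\{F_t\leq0\}\subset L_g .
\]
The equation $F_{f(v)}(v)=0$ defines a $C^1$-function $f$ on an open subset of $L_g$, and $Z_g(t)$ increases with $t$ through the level sets of $f$. The critical set of $f$ at a level $t>0$ has one circle for each iterate of class $g$ and period $t$. The number $N$ is always taken large enough for the values of $t$ under discussion.

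For a space $S$ with a free $\Gamma$-action let $\iota(S)$ be the rank, and $K(S)$ the kernel, of the map $\H_*(S/\Gamma)\to\H_*(B\Gamma)$. The group $\H^*(B\Gamma)$ has dimension one in each non-negative degree. We denote a generator of $\H^2(B\Gamma)$ by $w$. The kernel of $\H^*(B\Gamma)\to\H^*(S/\Gamma)$ is an ideal closed under the Bockstein map. Hence
\begin{equation}\label{eq:interval}
\text{the image of }\H_*(S/\Gamma)\text{ in }\H_*(B\Gamma)\text{ consists of all classes of degree}<\iota(S).
\end{equation}
For an invariant homogeneous function $\Phi$ we write $\iota(\Phi)$ and $K(\Phi)$ for the invariants of $\{\Phi\le0\}\setminus\{0\}$.

\begin{Lemma}\label{lem:saddle}
Let $E$, $Y_-$, $Y_+$ be unitary $\Gamma$-modules, free off the origin. Let $\Phi_t$, $t\in[t_0,t_1]$, be a continuous non-increasing family of invariant $2$-homogeneous $C^1$-functions on $E\oplus Y_-\oplus Y_+$, uniformly concave in $Y_-$ and uniformly convex in $Y_+$. Let $F_t:E\to\R$ be the saddle value, and assume that $F_{t_0}$ and $F_{t_1}$ have no non-zero critical point. Then $\iota(\Phi_{t_j})=\iota(F_{t_j})+\dim_\R Y_-$ for $j=0,1$. Moreover, the maps $K(\Phi_{t_0})\to K(\Phi_{t_1})$ and $K(F_{t_0})\to K(F_{t_1})$ are isomorphic up to a degree shift.
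\end{Lemma}

\begin{proof}
Replace $y_+$ by the vector of length $(\Phi_t-\min_{Y_+}\Phi_t)^{1/2}$ pointing from the minimizer towards $y_+$. Then treat $y_-$ in the same way, using the concave function $\min_{Y_+}\Phi_t$. This gives equivariant homogeneous homeomorphisms $h_t$ which transform $\Phi_t$ into $F_t-|y_-|^2+|y_+|^2$. The homotopy $h_th_{t_0}^{-1}$ shows that they are compatible with the inclusions of sublevel sets.

For $t=t_0,t_1$ the set $\{F_t-|y_-|^2+|y_+|^2\le0\}\setminus\{0\}$ is equivariantly homotopy equivalent to $(\{F_t\le0\}\times Y_-)\setminus\{0\}$. Now $K(S)$ is the cokernel of $\H_*(B\Gamma)\to\H_*(B\Gamma,S/\Gamma)$, up to a shift. The claim follows from the Thom isomorphism, because the Euler class of $Y_-$ is a non-zero multiple of a power of $w$.
\end{proof}

For regular $t$, and also for $t=0$ if $g\ne1$, we define
\[
\nu_g(t)=\iota(F_t)-d_g,\qquad K_g(t)=K(F_t),\qquad\beta_g(t)=\dim K_g(t).
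\]
By Lemma \ref{lem:saddle} these do not depend on $N$. They are constant on intervals of regular values. The number $\beta_g(t)$ measures the superfluous homology of $Z_g(t)$.

Let $Z^\circ_g(s)\subset L_g$ be the set where $\frac12\langle Dv,v\rangle\le s\|v\|^2$. It deformation retracts onto the lens space spanned by the eigenvectors with eigenvalue at most $2s$. If $c_1|z|^2\le H(z)\le c_2|z|^2$, the min-max formula for $F_t$ gives
\begin{equation}\label{eq:round}
Z_g^\circ(c_1t)\subset Z_g(t)\subset Z_g^\circ(c_2t)\qquad\text{for }t\geq0 .
\end{equation}
Hence $\nu_g(t)\to\infty$ as $t\to\infty$, and $\nu_g(0)=\beta_g(0)=0$ for $g\ne1$. Applying \eqref{eq:round} twice for small $t>0$ shows that
\begin{equation}\label{eq:small}
\nu_1(t)=2n,\qquad\beta_1(t)=0\qquad\text{for }0<t<\wp .
\end{equation}

\subsection{Local homology}\label{sec:local}

Let $c\subset L_g$ be the critical circle of $x^j$, so that $g=g_x^j$ and $f(c)=t=ja_x$. We put
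\[
C_*(x^j)=\H_{*+d_g}\big(\{f<t\}\cup c,\{f<t\}\big),
\]
and we let $i(x^j)$ be the Morse index of $c$ minus $d_g$. By the Morse lemma with parameters neither depends on $N$. For small $\delta>0$ the group $\H_{*+d_g}(Z_g(t+\delta),Z_g(t-\delta))$ is the direct sum of the local homologies of the iterates of class $g$ and period $t$.

The next lemma is the classical iteration theory of Bott \cite{Bo} and Gromoll--Meyer \cite{GM}, see also \cite{Vi}. We include the argument because of the twist. We write $\{\cdot\}$ for the fractional part.

\begin{Lemma}\label{lem:GM}
There is a multiple $P$ of $p$ such that the following holds for every $x$.
\begin{enumerate}
\item The dimension of $C_*(x^j)$ is finite and even, and the graded space $C_{*+i(x^j)}(x^j)$ depends only on $j$ modulo $P$.
\item We have $i(x^j)=j\Delta_x+\pi_x(j)+\sum_{\vartheta}c_\vartheta\{j\vartheta\}$. Here $\Delta_x$ and $c_\vartheta$ are real constants, $\pi_x$ is $P$-periodic, and $\vartheta$ runs over a finite set $\Theta_x$ of irrational numbers.
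\end{enumerate}
\end{Lemma}

\begin{proof}
Use the cut-off $jN$ for $x^j$. Time shifts define an action of $\R/\Z$ on $L_g$ which is transitive on $c$, with stabilizer $\Z/j$. A generator of the stabilizer lifts to the unitary map $(\sigma u)(s)=g_x^{-1}u(s+1/j)$ of $E_g$.

We decompose the complexified Hessian into eigenspaces of $\sigma$. This gives $i(x^j)=\sum_{\zeta^j=1}I(\zeta)$, where $I(\zeta)$ is the Morse index of $D-a_xH''$ along $x$, relative to $D$, under the boundary condition $\xi(s+1)=\zeta g_x\xi(s)$. The function $I$ is defined on the whole unit circle. It is locally constant outside the finite set of $\zeta$ for which one of the two operators has a kernel. Summing a step function over the $j$-th roots of unity gives a formula as in (2).

Next take a $\sigma$-invariant slice to $c$. By the equivariant splitting lemma, $f$ is on this slice the sum of a non-degenerate quadratic form and a function $f_j$ on the null space. The null space is isomorphic to $\ker(\Psi_x^j-1)$, where $\Psi_x$ is the linearized return map of $x$ in $\Sigma/\Gamma$. Let $e$ be a common multiple of the orders of the roots of unity among the eigenvalues of $\Psi_x$, and let $j'=\gcd(j,e)$.

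Rescaling time identifies the fixed space of $\sigma^{j'}$ with the space used for $x^{j'}$. It multiplies $f$ by a positive constant, by uniqueness of the saddle point. This fixed space contains the null space, and hence also the manifold on which $f_j$ is defined. Therefore $f_j$ is a positive multiple of $f_{j'}$, compatibly with the actions of the stabilizers.

A neighbourhood of $c$ is the mapping torus of $\sigma$ on the slice. By the Wang sequence, $C_{*+i(x^j)}(x^j)$ is the sum of the cokernel and the shifted kernel of $1\mp\sigma$ on the local homology of $f_{j'}$, which is finite-dimensional. The sign is governed by the determinant of $\sigma$ on the negative space of the Hessian. This determinant is $1$ for odd $j$ and $(-1)^{I(-1)}$ for even $j$. This proves (1).
\end{proof}

\begin{Lemma}\label{lem:step}
Let $g\in\Gamma$ and $t>0$. Assume that $\beta_g(t^\pm)=0$, where $t^\pm=t\pm\delta$ and $\delta>0$ is small. Then one of the following holds.
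\begin{itemize}
\item No iterate of class $g$ and period $t$ is visible, and $\nu_g(t^+)=\nu_g(t^-)$.
\item Exactly one is visible, and $\nu_g(t^+)=\nu_g(t^-)+2$. Its local homology is $\F$ in degrees $\nu_g(t^-)$ and $\nu_g(t^-)+1$ and zero otherwise.
\end{itemize}
\end{Lemma}

\begin{proof}
Both groups $\H_*(Z_g(t^\pm))$ inject into $\H_*(B\Gamma)$. By \eqref{eq:interval}, the relative group $\H_{*+d_g}(Z_g(t^+),Z_g(t^-))$ has dimension one in each degree in $[\nu_g(t^-),\nu_g(t^+))$ and vanishes otherwise. The cap product with $w$ is non-zero on it if this range contains three degrees. But $w$ vanishes near the critical circles, so it acts trivially on local homology. Thus the relative group has dimension at most two. Each of its summands has even dimension by Lemma \ref{lem:GM}.
\end{proof}

\subsection{Two inequalities}

We use the Smith inequality in the following form \cite[Chapter III]{Br}. If $\Z/p$ acts on a compact pair of manifolds with boundary, then the total dimension of the homology of the fixed pair is at most that of the pair.

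\begin{Prop}\label{prop:smith}
If $pt>0$ is regular, then
\[
\beta_1(pt)\geq\sum_{g\in\Gamma}\beta_g(t)+\Big|\nu_1(pt)-\sum_{g\in\Gamma}\nu_g(t)\Big| .
\]
Moreover, $\dim C_*(x^{pj})\geq\dim C_*(x^j)$ for all $x$ and $j$.
\end{Prop}

\begin{proof}
Let $E$, $L$ and $Z=Z_1(pt)$ be the spaces of the trivial class with cut-off $pN$. Let $\rho$ be the time shift by $1/p$. The eigenvalues of a generator of $\Gamma$ are primitive $p$-th roots of unity. Hence $E$ is the direct sum of the subspaces $\{\rho v=gv\}$, $g\in\Gamma$. Their images form the fixed set of $\rho$ in $L$.

Rescaling time identifies $\{\rho v=gv\}$ with $E_g$ for the cut-off $N$. It identifies $F_{pt}$ with $pF_t$, by uniqueness of the saddle point. So the fixed set of $(L,Z)$ is the disjoint union of the pairs $(L_g,Z_g(t))$. Also $\dim E=\sum\dim E_g$, and the dimensions of the negative parts add up in the same way.

Write $\iota=\iota(F_{pt})$. Then
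\[
\dim\H_*(Z)=\iota+\beta_1(pt),\qquad\dim\H_*(L,Z)=\dim_\R E-\iota+\beta_1(pt),
\]
and likewise for each component of the fixed set. The Smith inequalities for $Z$ and for $(L,Z)$ give the first claim, one for each sign of the term in absolute value.

For the second claim, add to $f$ a $C^1$-small $\rho$-invariant function which is supported near the circle of $x^{pj}$ and equals a non-zero constant very close to it. This circle is then alone on its critical level. Apply the Smith inequality to two regular sublevel sets just above and below that level.
\end{proof}

The second ingredient is proved in Appendix \ref{app}.

\begin{Thm}\label{thm:depth}\
\begin{enumerate}
\item There is $C>0$ such that $K_1(t)\to K_1(t')$ vanishes for all regular $t,t'$ with $t'\geq t+C$.
\item If $0<2\eps<\wp$ and $T\pm\eps$ are regular, then $\nu_1(T+\eps)-\nu_1(T-\eps)\leq2n+1$.
\item Suppose in (2) that $p=2$ and that the difference is at least $2n$. Then $\beta_1(t)\leq\beta_1(t-T+\eps)$ whenever $t-T+\eps$ and all points of $[t,t+2\eps]$ are regular.
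\end{enumerate}
\end{Thm}

\subsection{Proof of Theorem A}

\underline{Claim 1}: The function $\beta_1$ is bounded on the positive regular numbers.

Choose a regular $t'\in[t+C,t+C+1]$. By Theorem \ref{thm:depth}(1) and the long exact sequence, $\beta_1(t)\le\dim\H_*(Z_1(t'),Z_1(t))$. This is at most the sum of the dimensions of the local homologies with period in $(t,t')$. The number of these iterates is bounded independently of $t$, and by Lemma \ref{lem:GM} so are the dimensions.

\smallskip
Let $\beta_*$ be the maximum of $\beta_1$. Fix an open interval $J$ of positive regular numbers on which it is attained, and put $J_k=p^kJ$ for $k\geq0$.

\smallskip
\underline{Claim 2}: For regular $t\in J_k$ we have $\beta_1(t)=\beta_*$, and $\beta_g(t)=0$ for all $g\neq1$. If $pt$ is regular too, then
\begin{equation}\label{eq:borel}
\nu_1(pt)=\sum_{g\in\Gamma}\nu_g(t).
\end{equation}

Proposition \ref{prop:smith} gives $\beta_1(t)\geq\beta_1(t/p^k)=\beta_*$. If $pt$ is regular, then $\beta_1(pt)\le\beta_*=\beta_1(t)$, so all other terms in Proposition \ref{prop:smith} vanish. For the finitely many remaining regular $t\in J_k$ use that $\beta_g$ is locally constant.

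\smallskip
Fix $g\neq1$. We call an interval of periods \emph{perfect} if the visible iterates of class $g$ with period in it satisfy three conditions:
\begin{itemize}
\item their periods are distinct;
\item each has two-dimensional local homology, in two adjacent degrees;
\item these degrees increase by $2$ from each such iterate to the next.
\end{itemize}
By Claim 2 and Lemma \ref{lem:step}, every $J_k$ is perfect.

\smallskip
\underline{Claim 3}: The interval $(0,\infty)$ is perfect.

Let $X$ be the set of simple orbits having a visible iterate of class $g$. It is non-empty since $\nu_g(t)\to\infty$. By Lemma \ref{lem:GM}, each $x\in X$ has such iterates in every interval of periods of length $Pa_x$, and the degrees of $C_*(x^j)$ are $j\Delta_x+O(1)$.

Let $x,y\in X$. For large $k$ the interval $J_k$ contains periods of visible iterates of $x$ and $y$ of class $g$ at bounded distance from each other. Their degrees differ by a bounded amount, because $J_k$ is perfect. Letting $k\to\infty$ shows that $\Delta_x/a_x$ has the same value $s$ for all $x\in X$.

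Fix a regular $t_0>0$ and a small $\delta>0$. Consider the numbers $T$ for which there are integers $Q_x\in P\Z$, $x\in X$, with
\[
|Q_xa_x-T|<\delta\qquad\text{and}\qquad\operatorname{dist}(Q_x\vartheta,\Z)<\delta\quad\text{for all }\vartheta\in\Theta_x .
\]
They include the return times of a linear flow on a torus to a neighbourhood of the origin, so they are relatively dense in $\R$. The lengths of the $J_k$ tend to infinity. Hence we can choose such a $T$ with $[T,T+t_0]\subset J_k$ for some $k$.

For small $\delta$ the map $x^j\mapsto x^{j+Q_x}$ is a bijection from the visible iterates of class $g$ with period in $(0,t_0)$ onto those with period in $(T+\wp/2,T+t_0)$. It preserves strict inequalities between periods. It also preserves equalities. Indeed, if $a_x/a_y$ is rational, then $Q_xa_x-Q_ya_y$ lies in a fixed discrete set and so vanishes for small $\delta$.

By Lemma \ref{lem:GM}, the local homology of $x^{j+Q_x}$ is that of $x^j$ shifted by the integer
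\[
i(x^{j+Q_x})-i(x^j)=Q_x\Delta_x+O(\delta)=sT+O(\delta).
\]
For small $\delta$ this integer is the same for all the iterates in question. Hence $(0,t_0)$ is perfect, and Claim 3 follows.

\smallskip
Thus the visible iterates of class $g$ form an infinite sequence $y_0,y_1,\dots$, and $C_*(y_l)$ lives in degrees $b+2l$ and $b+2l+1$ for some $b\in\Z$. It remains to show that $b=0$. In the following all degrees are shifted by $d_g$.

If $b>0$, then $\H_0(Z_g(t),Z_g(0))=0$ for all regular $t>0$. This is impossible, since $\nu_g(0)=0$ and $\nu_g(t)>0$ for large $t$.

Suppose $b<0$, and let $t$ be slightly larger than the period of $y_0$. Then $\H_b(Z_g(t),Z_g(0))\neq0$. This group injects into $\H_b(Z_g(t'),Z_g(0))$ for every regular $t'>t$, since $\H_{b+1}(Z_g(t'),Z_g(t))=0$. But for large $t'$ the inclusion factors through $(Z^\circ_g(c_2t),Z^\circ_g(0))$ by \eqref{eq:round}. This pair has no homology in negative degrees, a contradiction. \qed

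\begin{Rmk}\label{rmk:count}
Let $N_g(t)$ be the number of visible iterates of class $g\neq1$ with period less than $t$. For regular $t>0$ we have $\nu_g(t)=2N_g(t)$ and $\beta_g(t)=0$. Indeed, for $t'>t$ the group $\H_*(Z_g(t'),Z_g(t))$ vanishes in shifted degrees below $2N_g(t)$. Taking $t'$ large gives $\nu_g(t)\geq2N_g(t)$. The Morse inequalities give $\nu_g(t)+\beta_g(t)\leq2N_g(t)$.
\end{Rmk}

\subsection{Proof of Theorem B}

Put $N_*(t)=\sum_{g\neq1}N_g(t)$. Iterating \eqref{eq:borel} and using Remark \ref{rmk:count}, we obtain for regular $t\in J_k$
\[
\nu_1(t)=\nu_1(t/p^k)+2\sum_{l=1}^kN_*(t/p^l).
\]
The first term is constant on $J_k$. So is $N_*(t/p^l)$ for $l>k$, since $J/p^{l-k}$ consists of regular numbers. Thus
\begin{equation}\label{eq:jump}
\nu_1(t)=\mathrm{const}+2\sum_{l\geq1}N_*(t/p^l)\qquad\text{for regular }t\in J_k .
\end{equation}

Let $r$ be the number of persistent symmetric orbits. Choose one integer $d$ prime to $p$ which works for all of them, and fix $0<\eps<\wp/6$. As in Claim 3, there are $k$ and $T$ with $[T-\wp,T+\wp]\subset J_k$, and integers $Q_x\in pd\,\Z$, such that $|Q_xa_x-T|<\eps$ for \emph{all} simple orbits $x$. Then every number whose distance from $T$ lies in $[\eps,5\eps]$ is regular.

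For persistent $x$ write $Q_x=p^lj$ with $l\geq1$ and $p\nmid j$. Since $d$ divides $j$, the iterate $x^j$ is visible, and its class is non-trivial. So it contributes $2$ to the jump of \eqref{eq:jump} at $t=Q_xa_x$. Therefore
\begin{equation}\label{eq:r}
\nu_1(T+\eps)-\nu_1(T-\eps)\geq2r .
\end{equation}
Theorem \ref{thm:depth}(2) gives $2r\le2n+1$, that is, $r\leq n$. \qed

\subsection{Proof of Theorem C}

We keep the notation of the previous proof, with $p=2$ and $r=n$. By \eqref{eq:r} we may apply Theorem \ref{thm:depth}(3) with $t=T+2\eps$. Together with Claim 2 and \eqref{eq:small} this gives
\[
\beta_*=\beta_1(T+2\eps)\leq\beta_1(3\eps)=0 .
\]
So $\beta_1$ vanishes at all positive regular numbers. We may therefore take $J=(0,\wp)$, and \eqref{eq:jump} holds for all regular $t>0$.

Let $y$ be a visible iterate of trivial class and period $t$. By Lemma \ref{lem:step} it is the only one, and $\nu_1$ jumps at $t$. By \eqref{eq:jump} we have $t=2^lja_x$, where $l\geq1$, $x$ is symmetric and $x^j$ is visible. By the second part of Proposition \ref{prop:smith}, $x^{2^lj}$ is visible as well. Hence $y=x^{2^lj}$. All iterates of non-symmetric orbits have trivial class, so none of them is visible. \qed

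\appendix

\section{A uniform bound on the boundary depth}\label{app}

We prove Theorem \ref{thm:depth}. For this we pass to a discrete version of $\A_t$ which carries a product. The discrete functional and the product are those of \cite{Th,Al}.

\subsection{The discrete functional}

Fix $\tau_0>0$ such that $z\mapsto\frac12(z+\phi^\tau(z))$ is a bi-Lipschitz homeomorphism of $\C^n$, uniformly for $|\tau|<\tau_0$. The elementary generating function of $\phi^\tau$ is the invariant $2$-homogeneous function $G_\tau$ with
\[
\nabla G_\tau(q)=i(\phi^\tau(z)-z),\qquad q=\tfrac12(z+\phi^\tau(z)).
\]
It satisfies $G_0=0$, $G_{-\tau}=-G_\tau$ and the Hamilton--Jacobi equation $\partial_\tau G_\tau(q)=-H(z)$. In particular there is $c>0$ with $G_\tau(q)\leq-c\tau|q|^2$ for $\tau\geq0$.

A \emph{tuple} is a sequence $\tau=(\tau_1,\dots,\tau_m)$ of odd length with $|\tau_j|<\tau_0$. For $q\in(\C^n)^m$ there is a unique closed polygon $v_1,\dots,v_m,v_{m+1}=v_1$ with midpoints $q_j=\frac12(v_j+v_{j+1})$. With $\tilde q_j=(-1)^{j+1}q_j$, its first vertex and its area are
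\begin{equation}\label{eq:area}
A(q)=\sum_j\tilde q_j,\qquad Q(q)=\tfrac12\sum_j\om(v_j,v_{j+1})=-2\sum_{j<l}\om(\tilde q_j,\tilde q_l).
\end{equation}
We use the norm $\|q\|^2=\frac1m\sum|q_j|^2$. On the Fourier mode $q_j=e^{2\pi ikj/m}\xi$, $|k|<m/2$, we have $Q(q)=m\tan(\pi k/m)\|q\|^2$. We set
\[
\Phi_\tau(q)=Q(q)+\sum_jG_{\tau_j}(q_j),\qquad S(\tau)=\{\Phi_\tau\leq0\}\subset(\C^n)^m ,
\]
and write $\iota(\tau)=\iota(\Phi_\tau)$ and $K(\tau)=K(\Phi_\tau)$. The cone $S(\tau)$ grows with the entries of $\tau$.

Let $z_j$ be the point with $q_j=\frac12(z_j+\phi^{\tau_j}(z_j))$. The gradient of $\Phi_\tau$ with respect to $v_j$ is $i(\phi^{\tau_{j-1}}(z_{j-1})-z_j)$. So $\Phi_\tau$ has no non-zero critical point when the sum of $\tau$ is regular. Consequently $S(\tau)$ changes by an equivariant isotopy as long as the sum of $\tau$ stays regular. Tuples of given length and sum form a convex set, and so do pairs $\tau\leq\tau'$ of given length and sums.

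From \eqref{eq:area} one computes
\begin{equation}\label{eq:compose}
\Phi_{(\tau,0,\tau')}(q,\alpha,q')=\Phi_\tau(q)+\Phi_{\tau'}(q')+2\om\big(A(q)-A(q'),\alpha-A(q')\big).
\end{equation}
Hence $(q,q')\mapsto(q,A(q'),q')$ defines an equivariant embedding
\begin{equation}\label{eq:product}
S(\tau)\times S(\tau')\longrightarrow S(\tau,0,\tau').
\end{equation}
These embeddings are associative, because $A(q,A(q'),q')=A(q)$.

\begin{Lemma}\label{lem:stab}
If the sum of $\tau$ is regular, then the map $S(\tau)\times\C^n\to S(\tau,0,0)$ given by \eqref{eq:product} is an equivariant homotopy equivalence away from the origin.
\end{Lemma}

\begin{proof}
In the coordinates $q$, $a=A(q)-q'$ and $b=\alpha-q'$, the function \eqref{eq:compose} is $\Phi_\tau(q)+2\om(a,b)$. The image of the map is $S(\tau)\times\{b=0\}$. Move the second factor through the subspaces $\{b=-sia\}$, $0\le s\le1$. The form $\om(a,b)$ is non-positive on all of them, and the last one is a maximal negative subspace. We conclude as in Lemma \ref{lem:saddle}.
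\end{proof}

\begin{Lemma}\label{lem:compare}
Let $\tau\leq\tau'$ be tuples of length $m$ with regular sums $t\leq t'$. Then
\[
\iota(\tau)=\nu_1(t)+n(m-1),
\]
and $K(\tau)\to K(\tau')$ is isomorphic to $K_1(t)\to K_1(t')$. Moreover, $\nu_1(t)+\nu_1(-t)=2n$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:stab}, appending two zeros raises $\iota$ by $2n$ and does not change the maps between the groups $K$. So we may assume that $m$ is large and, after a deformation, that $\tau$ and $\tau'$ are constant tuples. Then
\[
\Phi_\tau(q)=\tfrac12\langle D_mq,q\rangle-\frac tm\sum_jH_{t/m}(q_j),\qquad H_\tau:=-G_\tau/\tau .
\]
Here $D_m$ has the eigenvalue $2m\tan(\pi k/m)$ on the $k$-th mode. This number has modulus at least $2\pi|k|$ and tends to $2\pi k$ as $m\to\infty$. Furthermore $\nabla H_\tau(q)=\frac1\tau\int_0^\tau\nabla H(\phi^s(z))\,ds$. It has Lipschitz constant at most $2\kappa$ for small $\tau$, and converges to $\nabla H$ uniformly on bounded sets as $\tau\to0$.

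Identify the modes with $2\pi|k|\leq N$ with $E_1$. Lemma \ref{lem:saddle} applies to the remaining modes, with $\dim_\R Y_-=n(m-1)-d_1$. It produces functions $F^{(m)}_t$ on $E_1$.

We claim that $F^{(m)}_t\to F_t$ in $C^1$ on the unit sphere. Let $v_m\to v$, and let $q^{(m)}$ be the saddle point over $v_m$. The saddle point equation bounds $\|q^{(m)}\|$ and $\|D_mq^{(m)}\|$. So the trigonometric polynomials interpolating $q^{(m)}$ are bounded in $W^{1,2}$. Every subsequence therefore has a uniformly convergent subsequence. Its limit solves the saddle point equation of $\A_t$ over $v$, and hence equals $u_t(v)$. It follows that $\nabla F^{(m)}_t(v_m)\to\nabla F_t(v)$. The values converge by homogeneity.

For large $m$ the linear homotopies from $F^{(m)}_t$ to $F_t$ and from $F^{(m)}_{t'}$ to $F_{t'}$ thus have no non-zero critical points, and they are ordered. This proves the first two assertions.

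Finally, let $\bar\tau=(-\tau_m,\dots,-\tau_1)$. Reversing the order of the $q_j$ transforms $\Phi_{\bar\tau}$ into $-\Phi_\tau$. So the two cones define complementary domains with common boundary in a lens space of dimension $2nm-1$. Lefschetz duality gives $\iota(\tau)+\iota(\bar\tau)=2nm$, which is the last assertion.
\end{proof}

\subsection{The product}

For a closed invariant cone $S$ let $\mathsf C(S)$ be the singular chain complex of $(S,S\setminus\{0\})$, viewed as a complex of $\F\Gamma$-modules in non-positive cohomological degrees. Let $R(S)=\H^*(\Gamma;\mathsf C(S))$ be its hypercohomology, see \cite[Chapters VI, VII]{Bw}. It is a module over $\H^*(B\Gamma)$.

Since $\Gamma$ acts freely on the finite-dimensional space $S\setminus\{0\}$, the inclusion of the origin identifies the Tate cohomology of $\mathsf C(S)$ with $\widehat\H^*(\Gamma)$. This ring has dimension one in every degree, and $w$ is invertible in it. For $p=2$ every non-zero homogeneous element is invertible. With $Z=(S\setminus\{0\})/\Gamma$ we have a natural exact sequence
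\[
\H_k(B\Gamma,Z)\longrightarrow R^{-k}(S)\overset{\ell}{\longrightarrow}\widehat\H^{-k}(\Gamma)\longrightarrow\H_{k-1}(B\Gamma,Z).
\]
The last map is induced by the identification $\widehat\H^{-k}(\Gamma)=\H_{k-1}(B\Gamma)$ for $k\geq1$. We write $R(\tau)=R(S(\tau))$. By \eqref{eq:interval} we obtain
\begin{equation}\label{eq:ell}
\ker\big(\ell|_{R(\tau)}\big)\cong K(\tau),\qquad\ell(R(\tau))=\widehat\H^{\geq-\iota(\tau)}(\Gamma),
\end{equation}
and we identify $K(\tau)$ with this kernel.

The cross product and \eqref{eq:product} define products $R(\tau)\otimes R(\tau')\to R(\tau,0,\tau')$. They are associative, linear over $\F[w]$ and compatible with inclusions of cones. The map $\ell$ is multiplicative.

Let $\rho$ be a tuple of length $m$ which either has sum in $(0,\wp)$ or is the zero tuple $0^m$. Then $K(\rho)=0$ and $\iota(\rho)=n(m+1)$. In the first case this follows from \eqref{eq:small} and Lemma \ref{lem:compare}. In the second case the cone retracts onto the span of the modes $k\leq0$. So $\ell$ is injective on $R(\rho)$, and there is a unique class $1_\rho$ with $\ell(1_\rho)=w^{-n(m+1)/2}$.

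\begin{Lemma}\label{lem:unit}
Let $\rho$ be as above, with sum $\eps$, and let $\tau$ have sum $t$. If all points of $[t,t+\eps]$ are regular, then $z\mapsto z\cdot1_\rho$ is an isomorphism $R(\tau)\to R(\tau,0,\rho)$. It maps $K(\tau)$ onto $K(\tau,0,\rho)$.
\end{Lemma}

\begin{proof}
For $\rho=(0)$ this is Lemma \ref{lem:stab} together with the Thom isomorphism. The class $1_{0^m}$ is the product of $(m+1)/2$ copies of $1_{(0)}$, as one sees by applying $\ell$. This settles the case $\rho=0^m$.

In general, deform $\rho$ to the constant tuple with the same sum. The inclusion $S(0^m)\subset S(\rho)$ then maps $1_{0^m}$ to $1_\rho$. The inclusion $S(\tau,0,0^m)\subset S(\tau,0,\rho)$ is an equivalence, because $[t,t+\eps]$ consists of regular numbers. The last assertion holds since $\ell(1_\rho)$ is invertible.
\end{proof}

\begin{Prop}\label{prop:exponent}
If the sum of $\tau$ is regular, then $w^{n+1}K(\tau)=0$.
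\end{Prop}

\begin{proof}
Let $\tau$ have length $m$. Let $\tau^-$ arise from $\bar\tau$ by increasing one entry by a small $\eps>0$. Then $\iota(\tau)+\iota(\tau^-)=2nm$.

By \eqref{eq:ell} there are $a\in R(\tau)$ and $b\in R(\tau^-)$ whose images under $\ell$ are powers of $w$, and such that $\ell(ba)=w^{-j}$ with $nm-1\le j\le nm$. The tuple $\rho=(\tau^-,0,\tau)$ has sum $\eps$ and length $2m+1$. Hence $ba=w^{k}1_\rho$ with $k=n(m+1)-j\in\{n,n+1\}$.

For $z\in K(\tau)$ the product $zb$ lies in $K(\tau,0,\tau^-)$. This group vanishes, since the tuple has sum $\eps$. Therefore $w^kz\cdot1_\rho=z(ba)=(zb)a=0$. By Lemma \ref{lem:unit}, $w^kz=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:depth}}

(1) Put $C=3\pi/c$. Let $\tau$ have sum $t$, and let $\rho$ be the constant tuple of large odd length $m$ with sum $t'-t\geq C$. Then $\Phi_\rho(q)\leq Q(q)-3\pi\|q\|^2$. So $S(\rho)$ contains the span $Y$ of the modes $k\leq2$.

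The class $1_{0^m}$ comes from the span $Y_0$ of the modes $k\le0$, which has complex codimension $2n$ in $Y$. By \eqref{eq:ell}, applied to the cones $Y_0$ and $Y$, its image in $R(\rho)$ has the form $w^{2n}y$. For $z\in K(\tau)$ the class $z\cdot1_{0^m}$ therefore maps to $w^{2n}z\cdot y$ in $R(\tau,0,\rho)$. This vanishes by Proposition \ref{prop:exponent}. By Lemma \ref{lem:unit} the map $K(\tau,0,0^m)\to K(\tau,0,\rho)$ is zero, and Lemma \ref{lem:compare} finishes the proof.

\smallskip
(2) Choose tuples $\tau^+$ and $\tau^-$ with sums $T+\eps$ and $-T+\eps$. The tuple $\rho=(\tau^-,0,\tau^+)$ has sum $2\eps\in(0,\wp)$. By Lemma \ref{lem:compare},
\begin{equation}\label{eq:excess}
\iota(\tau^+)+\iota(\tau^-)-\iota(\rho)=\nu_1(T+\eps)-\nu_1(T-\eps)-2n .
\end{equation}
Choose $a\in R(\tau^+)$ with $\ell(a)\neq0$ of degree $-\iota(\tau^+)$. Choose $b\in R(\tau^-)$ such that $\ell(b)$ is a power of $w$ of degree at most $1-\iota(\tau^-)$. Then $\ell(ba)\neq0$. By \eqref{eq:ell} the left hand side of \eqref{eq:excess} is at most $1$.

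\smallskip
(3) Now the left hand side of \eqref{eq:excess} is non-negative. So we can choose $a$ and $b$ with non-zero images under $\ell$ whose degrees add up to $-\iota(\rho)$. Since $p=2$, this gives $\ell(ba)=\ell(1_\rho)$, and hence $ba=1_\rho$.

Let $\tau$ have sum $t$. For $z\in K(\tau)$ we have $(zb)a=z\cdot1_\rho$. By Lemma \ref{lem:unit} the map $z\mapsto zb$ is therefore an injection of $K(\tau)$ into $K(\tau,0,\tau^-)$. The latter group has dimension $\beta_1(t-T+\eps)$ by Lemma \ref{lem:compare}. \qed

\end{document}
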